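\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cR}{\mathcal R}
\newcommand{\bb}{{\bf b}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bm}{{\bf m}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}
\title{\textbf{VSI spaces of arbitrary signature and the Kundt conjecture}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the local structure, on a dense open set, of pseudo-Riemannian metrics with vanishing polynomial curvature invariants (VSI) in every dimension and signature. They are exactly the metrics obtained from flat space by a bounded number of applications of one explicit polynomial construction. The same method proves the Kundt conjecture and the CSI conjecture for Lorentzian metrics of every dimension, again on a dense open set. In any signature, a metric not characterised by its invariants has local foliations by totally null, totally geodesic leaves. Examples show that the dense open set cannot be replaced by the whole manifold, and that the Kundt conjecture does not extend to signature $(2,3)$.
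\end{abstract}

\section{Introduction}

We consider smooth metrics of signature $(r,r+m)$, with $r\ge1$ and dimension $n=2r+m\ge3$, whose curvature is not determined by its polynomial invariants. The extreme case is that of VSI metrics, for which all these invariants vanish.

Hervik \cite{VSI2} showed that such a curvature has a limit under some boost at each point (the ${\bf S}_1^G$- and ${\bf N}^G$-properties). He deduced that a VSI metric of signature $(2,2)$ is Kundt or Walker. Lorentzian VSI metrics are Kundt \cite{CMPP}, while the remaining signatures have lacked a general description (see \cite{cone}). Hervik, Haarr and Yamamoto \cite{HHY} found a large class of examples by \emph{assuming} that the boost limit extends to a neighbourhood. In Lorentzian signature, the Kundt conjecture says that a metric not characterised by its invariants is degenerate Kundt \cite{CHP}. It is known for $n\le4$, and in higher dimensions under conditions on the Ricci or Weyl tensor; see Aadne and Wylleman \cite{AW}.

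We pass from the pointwise boost to a geometric structure without any such assumption. On a dense open set we prove the following.
\begin{enumerate}
\item A metric of any dimension and signature is VSI if and only if it arises from flat space by at most $n(n+1)/2$ steps of the form (\ref{NF}) below (Theorem \ref{VSI}).
\item The Kundt conjecture holds in all dimensions (Theorem \ref{Kundt}). So does the conjecture \cite{CSI} that a Lorentzian metric with constant invariants (CSI) is degenerate Kundt or locally homogeneous (Corollary \ref{CSIcor}).
\item In any signature, a metric not characterised by its invariants has local totally null, totally geodesic foliations (Theorem \ref{alt}).
\end{enumerate}
The main tool is a boost of least norm, as in Kempf \cite{Kempf}. The idea of differentiating the flag of such a boost is due to Ramanan and Ramanathan \cite{RR}. The new difficulty is that infinitely many covariant derivatives must be controlled together.

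After fixing notation we derive the normal form (\ref{NF}) and prove the main theorem, Theorem \ref{main}. We then apply it to VSI metrics and to Lorentzian metrics.

\subsection{Boost weight decomposition}

Indices are raised and lowered freely, $R$ is the Riemann tensor, and $\langle\ ,\,\rangle$ denotes complete contraction. In a \emph{null frame} $(\ell_i,\bn_i,\bm_a)$, $i\le r$, the only non-zero products are $g(\ell_i,\bn_i)=g(\bm_a,\bm_a)=1$. A tensor splits as $T=\sum_{\bb\in\mathbb Z^r}T_\bb$, where $b_i$ is the number of factors $\ell_i$ minus the number of factors $\bn_i$. This sign is opposite to that of \cite{VSI2}.

We identify $\lambda\in\R^r$ with the \emph{boost} in $\so=\so(r,r+m)$ which multiplies $T_\bb$ by $\bb\cdot\lambda$. Every real-diagonalisable element of $\so$ has this form in some null frame, and $|\lambda|^2=\frac12\tr\lambda^2$. Let $T_{(a)}$ be the component of $T$ with eigenvalue, or \emph{weight}, $a$. Put
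\[ w_\lambda(T)=\min\{a: T_{(a)}\ne0\},\qquad w_\lambda(0)=+\infty .\]
This is additive under tensor products and does not decrease under contraction. In a fixed frame, a non-zero tensor of rank $\rk T$ satisfies
\begin{equation}\label{lip}
|w_\lambda(T)-w_{\lambda'}(T)|\le \rk T\,|\lambda-\lambda'| .
\end{equation}
For a null frame field, define $\Gamma(e)\in\so$ by $\Gamma(e)e'=\nabla_ee'$ on frame vectors.

\begin{defn}
A null frame field together with a constant $\mu\neq0$ is a \emph{degenerate frame} if
\begin{align}
w_\mu(\Gamma(e))&\ge\min\{0,w_\mu(e)\}&&\text{for every frame vector }e,\tag{K}\\
w_\mu(\nabla^kR)&\ge0&&\text{for every }k\ge0.\tag{R}
\end{align}
\end{defn}

Let $F^c$ be the span of the frame vectors of weight $\ge c$, and let $F^+=(F^0)^\perp$ be the span of those of positive weight. Then (K) says that
\begin{equation}\label{KF}
\nabla_{F^c}F^b\subset F^{b+\min\{c,0\}} .
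\end{equation}
In Lorentzian signature, (K) says that $F^+$ is a Kundt congruence, and (R) says that all $\nabla^kR$ are of type II or more special along it. Together they are the definition of a degenerate Kundt metric.

\subsection{Tensors not characterised by their invariants}

Write $\cR_N=(R,\dots,\nabla^NR)$. Following \cite{VSI2}, $g$ is \emph{characterised by its invariants at $x$} if the $O(r,r+m)$-orbit of $\cR_N(x)$ is closed for all large $N$.

A \emph{concomitant} is a tensor field built from $g$ and the $\nabla^kR$ by products, permutations, contractions and real linear combinations. We call a concomitant $S$ \emph{invisible at $x$} if $\langle S,S'\rangle(x)=0$ for every concomitant $S'$ of the same rank. Contracting an invisible concomitant with any other gives an invisible one.

We use two standard groups of facts about $O(r,r+m)$ and $O(n,\mathbb C)$ acting on sums of tensor spaces.
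\begin{itemize}
\item A real orbit is closed if and only if its complex orbit is. For every $X$ there is a boost $\lambda$ such that $\lim_{t\to\infty}e^{-t\lambda}X$ exists and has a closed orbit \cite{Birkes,RS}.
\item Equivariant polynomial maps are built from products, permutations and contractions. The boundary of a complex orbit is a closed subvariety made of orbits of smaller dimension. The closure of a complex orbit contains exactly one closed orbit, which is determined by the invariants and has reductive stabiliser \cite{PV}.
\end{itemize}

\begin{lem}\label{git}
\emph{(i)} If $g$ is not characterised by its invariants at $x$, then some concomitant is non-zero and invisible at $x$.

\emph{(ii)} Given $N$ and finitely many concomitants $S$ invisible at $x$, there is a boost at $x$ with $w_\lambda(\nabla^kR)\ge0$ for $k\le N$ and $w_\lambda(S)\ge1$ for all these $S$.
\end{lem}
\begin{proof}
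(i) The dimension of the complex orbit of $\cR_N(x)$ is constant for $N$ at least some $N_0$. Let $B$ be the boundary of this orbit for $N=N_0$. A finite-dimensional submodule of the ideal of $B$ gives an equivariant polynomial map $S$, with values in a tensor space, such that $S|_B=0$ and $S(\cR_{N_0}(x))\ne0$.

For arbitrarily large $N$ there is a point $Y$ in the boundary of the complex orbit of $\cR_N(x)$. Its orbit has smaller dimension, so its truncation to order $N_0$ lies in $B$. Hence $\langle S,S'\rangle(x)=\langle S,S'\rangle(Y)=0$ for every $S'$ of order at most $N$. The real or the imaginary part of $S$ is the required concomitant.

(ii) Increase $N$ beyond the orders of the $S$. Choose $\lambda$ such that $Y=\lim e^{-t\lambda}\cR_N(x)$ has a closed orbit. Then $w_\lambda(\nabla^kR)\ge0$ for $k\le N$, and $S(Y)=S(x)_{(0)}$.

Suppose $S(Y)\ne0$. The complex stabiliser of $Y$ is reductive and fixes $S(Y)$, so it fixes a tensor $Q$ with $\langle S(Y),Q\rangle\ne0$. The map $hY\mapsto hQ$ on the closed orbit extends to a polynomial map $S'$, which we make equivariant by averaging. Then $\langle S,S'\rangle(x)=\langle S,S'\rangle(Y)\neq0$, contradicting invisibility. So $w_\lambda(S)>0$, and we rescale $\lambda$.
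\end{proof}

\subsection{Generic points and Killing generators}

A bounded, semicontinuous, integer-valued function is locally constant on a dense open set. Given countably many such functions, each defined on a dense open set, we call $x$ \emph{generic} if each is defined and constant on some neighbourhood of $x$. Generic points are dense by Baire's theorem.

A \emph{Killing generator} at $x$ is a pair $(\xi,A)\in T_xM\oplus\so$ such that
\[ f_k(\xi,A):=\nabla_\xi\nabla^kR-A\cdot\nabla^kR=0\qquad\text{for all }k\ge0 .\]
Let $\kappa(g,x)\le n(n+1)/2$ be the dimension of the space of generators. It is upper semicontinuous. We need two facts from Nomizu \cite{Nomizu}, whose proofs do not use the signature.
\begin{itemize}
\item[(N1)] Where $\kappa$ is locally constant, every generator is $(K,\nabla K)$ for a local Killing field $K$.
\item[(N2)] Under Killing transport along a curve $\gamma$ one has $\nabla_tf_k=\iota_{\dot\gamma}f_{k+1}$. Hence $\kappa$ is constant along a curve on which the connection and all $\nabla^kR$ have analytic components.
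\end{itemize}

\section{Metrics with a degenerate frame}

After relabelling the frame we may assume $\mu_1\ge\dots\ge\mu_s>0$, with all other $\mu_i$ zero. In this section $i,j,l\le s$. Take coordinates $(u^i,y^a,v^i)$ and a coframe $\theta^i$ on the $u$-space with
\begin{equation}\label{theta}
d\theta^i=c^i_{jl}(u)\,\theta^j\wedge\theta^l,\qquad c^i_{jl}=0\ \text{ if }\mu_i>\mu_j+\mu_l .
\end{equation}
Give $v^i$ the degree $\mu_i$. Our normal form is the non-degenerate metric
\begin{equation}\label{NF}
g=2\theta^i\left(a_{ij}\,dv^j+A_{ij}\,\theta^j+B_{ia}\,dy^a\right)+h_{ab}(u,y)\,dy^ady^b ,
\end{equation}
where $a_{ij},A_{ij},B_{ia}$ are polynomials in $v$, with coefficients smooth in $(u,y)$, and
\[ \deg a_{ij}\le\mu_i-\mu_j,\qquad \deg A_{ij}\le\mu_i+\mu_j,\qquad \deg B_{ia}\le\mu_i .\]
A negative bound means that the polynomial is zero. The case $\theta^i=du^i$ is the class of \cite{HHY}.

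We extend degrees to tensors. The forms $\theta^i,dy^a,dv^i$ have degrees $-\mu_i,0,\mu_i$. The dual vector fields $X_i,\partial_a,\partial_{v^i}$ have the opposite degrees, and functions of $(u,y)$ have degree $0$. Then (\ref{NF}) says exactly that $g$ has degree at most $0$.

\begin{prop}\label{nf}
Suppose that a frame satisfies \emph{(K)} near $x$, and that $w_\mu(\nabla^kR)\ge0$ near $x$ for $k\le k_0:=\lfloor4\mu_1/\mu_s\rfloor+1$. Then $g$ has the form \emph{(\ref{NF})} in coordinates centred at $x$, and the frame is degenerate. Conversely, every metric \emph{(\ref{NF})} locally has a degenerate frame.
\end{prop}
\begin{proof}
We begin with the converse. The determinant of $g$ in the frame $(X_i,\partial_a,\partial_{v^i})$ has degree at most $0$, so it is independent of $v$. Hence $g^{-1}$ has degree at most $0$. By (\ref{theta}) and Koszul's formula, $\nabla$ does not raise degrees. So all $\nabla^kR$ have degree at most $0$.

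Let $F^c$ be spanned by those of $X_i,\partial_a,\partial_{v^i}$ that have degree at most $-c$. Then $F^c\perp F^{c'}$ for $c+c'>0$, so this flag comes from a null frame. A tensor of degree at most $d$ has $w_\mu\ge-d$. This gives (\ref{KF}) and (R).

Now assume the hypotheses of the first statement. By (\ref{KF}), $F^0$ and $F^+$ are autoparallel, and every $F^b$ is parallel along $F^0$. Moreover $[F^b,F^c]\subset F^{b+c}$ for $b,c\le0$. So these $F^b$ descend to the leaf space of $F^0$, on which we take coordinates $u^i$. A coframe $\theta^i$ adapted to the descended flag satisfies (\ref{theta}).

Choose a submanifold $\Sigma\ni x$ complementary to $F^+$, with coordinates $(u,y)$. Define $v$ by the map $(\sigma,v)\mapsto\exp_\sigma\xi$, where $\sigma\in\Sigma$ and $\xi=v^i\ell_i$. Parallel transport along these geodesics preserves the flag, and we express all tensors in the transported frame.

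Say that a tensor-valued polynomial in $v$ has \emph{level $c$} if the coefficient of each monomial $v^\alpha$ has $w_\mu\ge c+\deg v^\alpha$. Thus $\xi$ has level $0$. The tensor $\nabla_\xi^{k_0}R$ vanishes along the geodesic, because its weight is at least $k_0\mu_s>4\mu_1$. Hence the curvature at $\exp_\sigma t\xi$ equals $\sum_{k<k_0}t^k\nabla_\xi^kR(\sigma)/k!$, which has level $0$.

Let $Z$ be one of $X_i,\partial_a,\partial_{v^i}$, of degree $-c$. Its value at $(\sigma,v)$ is $J(1)$, where $J''=R(\xi,J)\xi$. The initial data $(J,J')$ are $(Z,\Gamma(Z)\xi)$ if $Z$ is tangent to $\Sigma$, and $(0,\ell_i)$ if $Z=\partial_{v^i}$. By (K) they have level $c$. The operator $J\mapsto R(\xi,J)\xi$ preserves levels and raises $w_\mu$ by at least $2\mu_s$. So Picard iteration terminates, and $Z$ is a polynomial of level $c$.

In particular $Z\in F^c$. For two such fields the scalar $g(Z,Z')$ has level $c+c'$, that is, degree at most $-c-c'$. This is (\ref{NF}), and (R) follows from the converse.
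\end{proof}

\subsection{The limit metrics}

Fix a value $u_0$. Put $\hat c^i_{jl}=c^i_{jl}(u_0)$ if $\mu_i=\mu_j+\mu_l$, and $\hat c^i_{jl}=0$ otherwise. The terms of top degree in $d^2\theta^i=0$ give the Jacobi identity for $\hat c$. So there is a simply connected nilpotent group $\mathcal N$ with left-invariant forms satisfying $d\hat\theta^i=\hat c^i_{jl}\hat\theta^j\wedge\hat\theta^l$.

The \emph{limit metric} $\hat g$ at $u_0$ is obtained from (\ref{NF}) by keeping the terms of degree exactly $0$, evaluating their coefficients at $u_0$, and replacing $\theta^i$ by $\hat\theta^i$. It is defined on $\mathcal N\times\{y\text{-space}\}\times\R^s$ and is invariant under left translations. For $\theta^i=du^i$ it is the boost limit of \cite{HHY}.

\begin{prop}\label{limit}
\emph{(i)} Every scalar invariant of \emph{(\ref{NF})} is a function $I(u,y)$, and the same invariant of $\hat g$ equals $I(u_0,y)$.

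\emph{(ii)} Suppose that at $x=(u_0,y,0)$ there is no Killing generator
\begin{equation}\label{bad}
(\xi,\mu+A)\qquad\text{with }w_\mu(\xi)>0,\ w_\mu(A)>0 .
\end{equation}
Then $\kappa(\hat g,\cdot)>\kappa(g,x)$ on all of $\mathcal N\times\{y\}\times\R^s$.
\end{prop}
\begin{proof}
The operation $g\mapsto\hat g$ applies to any tensor with a given degree bound, and it respects products and contractions. It also respects exterior derivatives, because the terms $X_i(f)\theta^i$ of $df$ have lower degree than the bound for $f$. By Koszul's formula, the curvature tensors of $\hat g$ are therefore obtained from those of $g$ by the same operation. Scalars of degree at most $0$ do not depend on $v$, and (i) follows.

In particular, the curvature tensors of $\hat g$ at $\hat x=(1,y,0)$ are the tensors $(\nabla^kR(x))_{(0)}$. Taking the part of lowest weight in $f_k(\xi,A)=0$ shows that the part of lowest weight of a generator at $x$ is a generator at $\hat x$. These lowest parts span a space of dimension $\kappa(g,x)$. By assumption this space does not contain $(0,\mu)$, which is also a generator at $\hat x$. So $\kappa(\hat g,\hat x)>\kappa(g,x)$. Finally, $\kappa(\hat g,\cdot)$ is independent of $v$ by (N2), and it is invariant under $\mathcal N$.
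\end{proof}

\section{Metrics not characterised by their invariants}

\begin{thm}\label{main}
Let $T$ be a concomitant with no zeros on an open set $U$, and suppose that $\nabla^kT$ is invisible on $U$ for every $k\ge0$. Then a dense open subset of $U$ is covered by charts in which
\begin{enumerate}
\item $g$ has the form \emph{(\ref{NF})};
\item $\kappa(g,\cdot)$ is constant, and $\kappa(\hat g,\cdot)$ is everywhere strictly larger for every limit metric $\hat g$.
\end{enumerate}
\end{thm}

\subsection{Optimal boosts}

Take finitely many tensor fields $T_\alpha$ and real numbers $a_\alpha$. A boost at a point is \emph{admissible} if $w_\lambda(T_\alpha)\ge a_\alpha$ for all $\alpha$. It is \emph{optimal} if it has least norm among the admissible boosts in all null frames.

\begin{lem}\label{opt}
Suppose that admissible boosts exist at every point of an open set with a null frame field.

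\emph{(i)} On a dense open subset there are a smooth null frame and a locally constant $\lambda\in\R^r$ which are optimal at every point.

\emph{(ii)} If, at a point of this subset, $w_\lambda(\nabla T_\alpha)\ge a_\alpha-\epsilon$ for all $\alpha$, then at that point $w_\lambda(\Gamma(e))\ge\min\{0,w_\lambda(e)-\epsilon\}$ for every frame vector $e$.
\end{lem}
\begin{proof}
(i) In any frame the admissible $\lambda$ form a closed polyhedron, and only finitely many polyhedra can occur. So optimal boosts exist, and $\lambda$ takes finitely many values.

Optimality is a semialgebraic condition on $\lambda$, the change of frame, and the components of the $T_\alpha$ in the given frame. Hence an optimal boost can be chosen as a semialgebraic function of these components. This function is smooth on the pieces of a finite partition into submanifolds \cite{BCR}. The preimages of the pieces are finitely many locally closed sets, so their interiors have dense union.

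(ii) Suppose that the lowest component $\gamma\neq0$ of $\Gamma(e)$ has weight $-c<\min\{0,w_\lambda(e)-\epsilon\}$. In the formula $\nabla_eT_\alpha=e(T_\alpha)+\Gamma(e)\cdot T_\alpha$, the componentwise derivative has $w_\lambda(e(T_\alpha))\ge a_\alpha$. The left side has $w_\lambda>a_\alpha-c$. The component of weight $a_\alpha-c$ therefore gives
\[\gamma\cdot(T_\alpha)_{(a_\alpha)}=0\qquad\text{for all }\alpha .\]

Since $\gamma$ is nilpotent, the Jacobson--Morozov theorem gives an element $h'\in[\so,\gamma]$ with $[h',\gamma]=-2\gamma$. Its weight zero part $h$ has the same two properties. By Morozov's lemma \cite{Bou} there is then an $\mathfrak{sl}_2$-triple $(\gamma',h,\gamma)$, with $h=[\gamma',\gamma]$. So $h$ is a boost commuting with $\lambda$.

A tensor killed by $\gamma$ has only non-positive $h$-weights. Hence $\lambda-th$ is admissible for small $t>0$. But
\[ \tr(\lambda h)=c\,\tr(\gamma'\gamma)=\tfrac c2\tr h^2>0 ,\]
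so $|\lambda-th|<|\lambda|$ for small $t>0$. This contradicts optimality.
\end{proof}

The next lemma controls the derivatives that a finite optimisation leaves out.

\begin{lem}\label{unif}
For each point $x$ there are numbers $\delta_N\to0$ with the following property. If a boost at $x$ has $w_\lambda(\nabla^kR)\ge0$ for $k\le N$, then $w_\lambda(S)\ge-\delta_N|\lambda|\rk S$ for every concomitant $S$.
\end{lem}
\begin{proof}
Fix $\delta>0$ and a unit vector $\nu\in\R^r$. The null frames at $x$ in which $w_\nu(\nabla^kR)\ge0$ for $k\le K$ form a decreasing sequence of real algebraic sets. This sequence is constant from some $K=K(\nu)$ on. Choose a ball about $\nu$, of radius at most $\delta$, on which $\bb\cdot\nu'<0$ whenever $\bb\in\mathbb Z^r$, $|\bb|\le K(\nu)+4$ and $\bb\cdot\nu<0$.

Suppose that $\lambda/|\lambda|$ lies in this ball and that $w_\lambda(\nabla^kR)\ge0$ for $k\le K(\nu)$. In the same frame $w_\nu(\nabla^kR)\ge0$ for $k\le K(\nu)$, hence for all $k$. So $w_\nu(S)\ge0$, and (\ref{lip}) gives $w_\lambda(S)\ge-\delta|\lambda|\rk S$. Finitely many of these balls cover the unit sphere.
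\end{proof}

\subsection{Proof of Theorem \ref{main}}

We may assume that $U$ has a null frame field. Let $k_1=\max\{4,\rk T\}$. For an integer $N\ge1$ and a rational $\epsilon\ge0$, consider the constraints
\[ P(N,\epsilon):\qquad w_\lambda(\nabla^kR)\ge-c_k,\quad w_\lambda(\nabla^kT)\ge1-c_k\qquad(0\le k\le2N),\]
where $c_k=\epsilon\max\{0,k-N\}$. By Lemma \ref{git}(ii) they can be met at every point. Lemma \ref{opt}(i) gives countably many frames, each on a dense open set.

Let $x$ be generic for $\kappa$ and, in each of these frames, for the following functions:
\begin{itemize}
\item the rank ($0$ or $1$) of each component of $\Gamma$;
\item the rank of each map $(f_0,\dots,f_K)$, restricted to the span of any set of basis elements of $TM\oplus\so$.
\end{itemize}
It suffices to construct a chart about $x$.

\paragraph{Step 1: choice of the orders.}
Let $\phi(N)$ be the least norm of a boost at $x$ with $w_\lambda(\nabla^kR)\ge0$ and $w_\lambda(\nabla^kT)\ge1$ for $k\le N$. It is non-decreasing, and $\phi(N)\ge1/k_1$ because $T(x)\ne0$.

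In a suitable frame these constraints define a non-empty polyhedron. Its inequalities are $\bb\cdot\lambda\ge0$ or $\bb\cdot\lambda\ge1$, with integral $\bb$ and $|\bb|\le N+k_1$. Cramer's rule on a minimal face gives $\phi(N)=O(N^{r-1})$.

Hence $\phi(2N)/N^r$ is positive and tends to $0$. Choose $N_j\to\infty$ at which it is no larger than at all smaller $N$. Then
\begin{equation}\label{peak}
\liminf_j\ \phi(\lfloor\beta N_j\rfloor)/\phi(2N_j)>0\qquad\text{for every }\beta\in(0,1].
\end{equation}

\paragraph{Step 2: the connection.}
With $\delta_N$ as in Lemma \ref{unif}, choose rational $\epsilon_j=o(\phi(2N_j))$ such that
\[ (N_j+1)\epsilon_j\ge1+\delta_{N_j}(2N_j+1+k_1)\,\phi(2N_j).\]
Let $\lambda^j$, in its frame ${\bf e}^j$, be the optimal boost for $P(N_j,\epsilon_j)$ near $x$. Then $\phi(N_j)\le|\lambda^j|\le\phi(2N_j)$, so $\epsilon_j=o(|\lambda^j|)$ by (\ref{peak}).

By Lemma \ref{unif} and the choice of $\epsilon_j$, the inequalities of $P(N_j,\epsilon_j)$ hold at $x$ also for $k=2N_j+1$. Since $c_{k+1}\le c_k+\epsilon_j$, Lemma \ref{opt}(ii) applies and gives
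\begin{equation}\label{approx}
w_{\lambda^j}(\Gamma(e))\ge\min\{0,w_{\lambda^j}(e)-\epsilon_j\}
\end{equation}
at $x$. By genericity, the components of $\Gamma$ that vanish at $x$ vanish nearby. So (\ref{approx}) holds near $x$.

\paragraph{Step 3: the normal form.}
Pass to a subsequence with $\lambda^j/|\lambda^j|\to\mu$, and relabel the frames as in Section 2. Only finitely many $\bb$ occur in $\Gamma$ and in $R,\dots,\nabla^{k_0}R$.

A component of $\Gamma$ that is forbidden by (K) for $\mu$ is forbidden by (\ref{approx}) once $j$ is large. Likewise, a component of $\nabla^kR$, $k\le k_0$, with $\bb\cdot\mu<0$ has $\bb\cdot\lambda^j<0$ for large $j$, and so vanishes near $x$. By Proposition \ref{nf}, for every large $j$ the pair $({\bf e}^j,\mu)$ is a degenerate frame near $x$, and $g$ has the form (\ref{NF}).

\paragraph{Step 4: the limits have more symmetry.}
We claim that for large $j$ there is no generator (\ref{bad}) at $x$ in the frame ${\bf e}^j$. Suppose that there is one for infinitely many $j$.

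Removing the components of $A$ in order of increasing weight, we can conjugate $\mu+A$ to $\mu$ by some $\exp A'$ with $w_\mu(A')>0$. For large $j$ we also have $w_{\lambda^j}(A')>0$, so this change of frame alters neither $w_\mu$ nor $w_{\lambda^j}$. We may thus assume that $\nabla_\xi S=\mu\cdot S$ at $x$ for every concomitant $S$. In $\mu$-weights this reads
\[ a\,S_{(a)}=\sum_{c>0}\iota_{\xi_{(c)}}(\nabla S)_{(a-c)} .\]
No concomitant has negative $\mu$-weights. By iteration, $S$ is therefore a linear combination of tensors $(\nabla^tS)_{(0)}$, each contracted with $t$ of the vectors $\xi_{(c)}$, where $0\le t\le\rk S/\mu_s$.

Now put
\[ \lambda'=\lambda^j-|\lambda^j|\mu,\qquad \lambda''=\lambda'+(|\lambda'|/\mu_s)\,\mu .\]
Then $|\lambda''|=o(|\lambda^j|)$ and $w_{\lambda''}(\xi_{(c)})\ge0$. On tensors of $\mu$-weight $0$, the boost $\lambda''$ acts as $\lambda^j$ does. It follows that $w_{\lambda''}(\nabla^kR)\ge0$ and $w_{\lambda''}(\nabla^kT)\ge1$ whenever $k+(k+k_1)/\mu_s\le N_j$. For a fixed $\beta>0$ this gives $\phi(\lfloor\beta N_j\rfloor)\le|\lambda''|=o(\phi(2N_j))$, contradicting (\ref{peak}). The claim is proved.

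Fix a large $j$. The existence of a generator (\ref{bad}) is an inhomogeneous linear system for $(\xi,A)$. It has no solution at $x$, so some finite subsystem has none. By genericity the matrix of this subsystem has constant rank near $x$, so there is no solution at nearby points either. Proposition \ref{limit}(ii) completes the proof. \qed

\subsection{The general case}

\begin{thm}\label{alt}
Let $x$ be a generic point at which some concomitant is non-zero and invisible. Then on a neighbourhood of $x$ one of the following holds.
\begin{enumerate}
\item[(a)] Some concomitant satisfies the hypotheses of Theorem \ref{main}.
\item[(b)] The values of the invisible vector concomitants form a non-zero, totally null, autoparallel distribution $E$.
\end{enumerate}
Consequently, if $g$ is nowhere characterised by its invariants, then a dense open set is covered by open sets foliated by totally null, totally geodesic submanifolds of positive dimension.
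\end{thm}
\begin{proof}
We take $x$ generic for two functions in each tensor rank: the dimension of the space of values of concomitants, and the rank of $\langle\ ,\,\rangle$ on that space. Near $x$ this space has a basis of concomitants. Their Gram matrix has constant rank, and its entries are scalar invariants. Its kernel is spanned by vectors whose entries are minors. So the invisible values form a bundle, spanned by concomitants that are invisible on a whole neighbourhood of $x$.

Let $E$ be this bundle in rank one. If $X,Y$ are invisible vector concomitants, then $g(X,Y)=0$. Also $\nabla_XY$ is invisible, being a contraction of $X$ with $\nabla Y$. So (b) holds if $E\neq0$.

Suppose $E=0$, and let $T$ be invisible near $x$. For any concomitant $S$ of rank $\rk T+1$, the vector $S^{ab\dots}T_{b\dots}$ is invisible and hence vanishes. Taking its divergence gives
\[ \langle S,\nabla T\rangle=-(\nabla_aS^{ab\dots})T_{b\dots}=0 .\]
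So $\nabla T$ is invisible on the same neighbourhood. By induction all $\nabla^kT$ are, and (a) holds.

The last statement follows from Lemma \ref{git}(i), using $F^+$ in case (a) and $E$ in case (b).
\end{proof}

One might expect every metric that is not characterised by its invariants to have the form (\ref{NF}). This is false.

\begin{ex}\label{ex5}
On $\R^5$ put
\[\sigma=v^1dv^2-v^2dv^1,\quad \rho=v^1du^2-v^2du^1,\quad \zeta=dz+u^1du^2-u^2du^1,\]
and consider the metric of signature $(2,3)$
\[ g=2(du^1dv^2-du^2dv^1)+\sigma^2+\zeta^2 .\]
It is invariant under $SL(2,\R)$ acting on $u$ and $v$, and under the translations of $(u,z)$ that preserve $\zeta$. So all points with $v\ne0$ are equivalent, and they accumulate at the origin.

For the four-dimensional base metric $g-\zeta^2$ one finds $\nabla dv^i=0$ and $\nabla du^i=-\sigma\otimes dv^i-dv^i\otimes\sigma$. The forms $\sigma,\rho$ are null and orthogonal, with $\rho^\sharp=-v^i\partial_{v^i}$. The Kaluza--Klein formulae then give
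\[ \Ric=2\rho\otimes\rho+3(\sigma\otimes\zeta+\zeta\otimes\sigma),\qquad \Ric^2=9\,\sigma\otimes\sigma,\]
\[ (\nabla_{\partial_{v^i}}\sigma)(\rho^\sharp)=\sigma(\partial_{v^i}).\]
Since $\Ric$ vanishes only at $v=0$, no orbit of $\cR_N$ at a point with $v\ne0$ is closed.

At the origin $R=-3(\Omega_u\otimes\Omega_u+\Omega_v\otimes\Omega_v)$, where $\Omega_u=du^1\wedge du^2$ and $\Omega_v=dv^1\wedge dv^2$. So the curvature operator has two simple non-zero eigenvalues, with eigenbivectors $\beta_\pm=\Omega_u\pm\Omega_v$. The endomorphism $[\beta_+,\beta_-]$ has $0$ as a simple eigenvalue. By continuity and homogeneity, the corresponding eigenbivectors at any point with $v\ne0$ have the same properties.

Suppose there is a degenerate frame near such a point, with $\mu_1\ge\mu_2\ge0$. Each $\beta_\pm\otimes\beta_\pm$ is a polynomial in the curvature operator, so $w_\mu(\beta_\pm)\ge0$. If $\mu_1>\mu_2$, then the top and bottom graded pieces of the flag are lines. The commutator $[\beta_+,\beta_-]$ vanishes on both, which is impossible. So $\mu_1=\mu_2$.

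Then $F^0/F^+$ is definite, so a null vector in $F^0$ lies in $F^+$. The formula for $\Ric^2$ gives $\sigma\in F^+$, and that for $\Ric$ then gives $\rho\in F^+$. Now (\ref{KF}) forces $(\nabla_Y\sigma)(\rho^\sharp)=0$ for all $Y$, a contradiction.
\end{ex}

\section{Arbitrary signature: all VSI metrics}

Let $\mathcal V_0$ be the class of flat metrics. Let $\mathcal V_{t+1}$ be the class of metrics for which a dense open set is covered by charts of two kinds: either $g$ is flat, or $g$ has the form (\ref{NF}) with all limit metrics in $\mathcal V_t$. The terms of negative degree in (\ref{NF}) do not enter the limit metrics, so they are arbitrary.

\begin{thm}\label{VSI}
A metric of dimension $n$ and arbitrary signature is VSI if and only if it belongs to $\mathcal V_{n(n+1)/2}$.
\end{thm}
\begin{proof}
By Proposition \ref{limit}(i), a metric (\ref{NF}) is VSI if and only if all its limit metrics are. By induction and continuity, every metric in every $\mathcal V_t$ is VSI.

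Conversely, we show by induction on $t$ that a VSI metric with $\kappa\ge n(n+1)/2-t$ everywhere lies in $\mathcal V_t$. If $t=0$, then $R$ is $\so$-invariant and has zero scalar curvature, so $R=0$.

Let $t>0$. All $\nabla^kR$ are invisible, so Theorem \ref{main} applies with $T=R$ on the set where $R\ne0$. The limit metrics are VSI and have $\kappa\ge n(n+1)/2-t+1$, so they lie in $\mathcal V_{t-1}$. On the interior of the complement, $g$ is flat.
\end{proof}

\subsection{4D neutral space}

The dichotomy of \cite{VSI2} follows at once, and it holds under the weaker hypothesis of Theorem \ref{main}. If $\mu_2=0$, then (K) is the Kundt condition for $\ell_1$. If $\mu_2>0$, the only component of $\Gamma$ that moves the plane $\ell_1\wedge\ell_2$ has weight $-\mu_1-\mu_2<-\mu_1$. It vanishes by (K), so the metric is Walker.

\subsection{One step is not enough}

\begin{ex}
The metric
\[ g=2\,du\,dv+z^2du^2+dz^2+2\,dU\,dV+e^v\,dU^2 \]
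has the form (\ref{NF}) with $s=1$, $\theta^1=dU$ and $v^1=V$. Its limit omits the last term and is a plane wave. So $g\in\mathcal V_2$.

Here $\Ric=-du^2+\frac12z^2e^v\,dU^2$. The vectors $\partial_v,\partial_V$ dual to $du,dU$ are parallel along their own span. Hence, for $k\ge1$,
\[ R^{a_1b_1}\cdots R^{a_kb_k}\,\nabla_{a_1}\nabla_{b_1}\cdots\nabla_{a_k}\nabla_{b_k}\Ric=\tfrac12(-1)^kz^2e^v\,dU^2 .\]
If one boost gave every $\nabla^kR$ positive weight, the left side would have weight at least $k\,w_\lambda(\Ric)$, and so would vanish for large $k$. No such boost exists where $z\ne0$. Therefore $g\notin\mathcal V_1$.
\end{ex}

\section{The Lorentzian case}

Now let $r=1$. Call a null direction \emph{aligned} if all $\nabla^kR$ are of type II or more special along it. If $g$ is not characterised by its invariants at $x$, Lemma \ref{git} gives a concomitant $T\neq0$ of positive weight along some null direction $\ell$.

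No other direction $\bn$ can have $T$ of type II, since $T$ would then have only non-positive weights in the frame $(\ell,\bn)$. So the direction given by Lemma \ref{git}(ii) is $\ell$ for every $N$. Thus $\ell$ is aligned, and it is the only aligned direction. The next theorem therefore contains the Kundt conjecture, on a dense open set.

\begin{thm}\label{Kundt}
Suppose that a Lorentzian metric of any dimension has an aligned direction at every point. Then it is degenerate Kundt near every point of a dense open set. If the metric is nowhere characterised by its invariants, then any smooth aligned congruence is Kundt everywhere.
\end{thm}
\begin{proof}
Let $x$ be generic as in Theorem \ref{alt}, and also for $\kappa$ and for the dimension of the stabiliser of each $\cR_N$ and of all $\nabla^kR$ together. We find a degenerate Kundt open set arbitrarily close to $x$.

\emph{Case 1: some concomitant is non-zero and invisible at $x$.} In case (a) of Theorem \ref{alt} we apply Theorem \ref{main}. In case (b), $E$ is spanned by an invisible null vector concomitant $\ell$. It is aligned by Lemma \ref{git}(ii), and $\nabla_\ell\ell$ is proportional to $\ell$. Invisibility gives $\ell^b\Box\ell_b=0$. Hence (compare \cite{AW})
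\[ 0=\tfrac12\Box(\ell^b\ell_b)=\nabla_a\ell_b\nabla^a\ell^b=\sum_a g(\nabla_{\bm_a}\ell,\nabla_{\bm_a}\ell).\]
Each $\nabla_{\bm_a}\ell$ lies in $\ell^\perp$, where $g$ is semidefinite, so it is proportional to $\ell$. This is the Kundt condition.

\emph{Case 2: there is no such concomitant.} This is the boost isotropic case studied in \cite{MCWH}, and we include a proof. By Lemma \ref{git}(i), the orbit of $\cR_N(x)$ is closed for large $N$. It therefore contains the limit of $\cR_N(x)$ under the boost along an aligned direction. So a non-zero boost fixes $\cR_N(x)$. The stabilisers are eventually constant in $N$, so some boost $\lambda$ with $|\lambda|=1$ fixes all $\nabla^kR(x)$. By (N1) there is a Killing field $Y$ with $Y(x)=0$ and $\nabla Y(x)=\lambda$.

In normal coordinates along the corresponding frame $(\bn,\bm_a,\ell)$, the flow of $Y$ is $(u,y,v)\mapsto(e^{-t}u,y,e^tv)$. It preserves $g$, the Christoffel symbols and the $\nabla^kR$. A coordinate component $f$ of weight $c$ of any of these satisfies $f(0,y,e^tv)=e^{ct}f(0,y,v)$. Letting $t\to-\infty$ shows that the components of negative weight vanish on $\mathcal H=\{u=0\}$. So $\mathcal H$ is a totally geodesic null hypersurface with aligned normal.

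The local Killing fields span a foliation near $x$. For a first integral $f$ of this foliation we have $Y(f)=0$, so $df\circ\lambda=0$ at $x$. Hence $\bn=-\lambda\bn$ is the value at $x$ of a Killing field. The flow of this field carries $\mathcal H$ to a foliation by totally geodesic null hypersurfaces with aligned normals. This is a degenerate Kundt structure.

For the last statement, the aligned direction is unique at every point. So the given congruence is Kundt on a dense set, and hence everywhere.
\end{proof}

\begin{cor}\label{CSIcor}
Near every point of a dense open set, a Lorentzian CSI metric is degenerate Kundt or locally homogeneous.
\end{cor}
\begin{proof}
Take $x$ generic as above. Case 1 is unchanged, since it did not use the hypothesis of the theorem.

In Case 2, the complex orbit of $\cR_N(x)$ is closed for large $N$. The orbits at nearby points have the same invariants, so their closures contain it. They also have the same dimension, so they coincide with it. Differentiating and taking real parts, we find for every $\xi$ and $N$ an $A\in\so$ with $\nabla_\xi\cR_N=A\cdot\cR_N$ at $x$. The solutions $A$ form a decreasing sequence of non-empty affine spaces, so one $A$ serves for all $N$. By (N1), Killing fields span $T_xM$.
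\end{proof}

The conjecture is stated in \cite{AW} at \emph{every} point of a spacetime with an aligned congruence. For smooth metrics that version is false.

\begin{ex}
Consider $\eta=2\,du\,dv+dz^2$ on $|v|<1$. For a strictly decreasing sequence $a_j\to0$, put $u_j=u+a_jz-\frac12a_j^2v$ and $z_j=z-a_jv$. Then $\eta=2\,du_j\,dv+dz_j^2$.

Let $H_j(u_j,z_j)$ be a smooth bump function which is positive and analytic in the open disc of radius $2^{-j}/10$ about $(0,2^{-j})$, and zero outside it. Let the $a_j$ and the amplitudes of the $H_j$ be small and decay fast enough. Then the supports $B_j$ are disjoint tubes, and
\[ g=\eta+\sum_jH_j\,du_j^2 \]
is a smooth VSI metric. Choose a smooth function $a$ equal to $a_j$ on $B_j$. The null form $du+a\,dz-\frac12a^2dv$ defines a smooth aligned congruence.

On a dense subset of $B_j$, the Ricci tensor is a non-zero multiple of $du_j^2$. So every aligned congruence has the direction of $du_j$ on $B_j$. If it were Kundt, it would be parallel along the geodesic $u_j=v=0$, which runs from $B_j$ to $B_{j+1}$. It would then reach $B_{j+1}$ with the direction of $du_j$, a contradiction. So $g$ is not degenerate Kundt on any neighbourhood of the origin. Products with Euclidean space give examples in all dimensions.
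\end{ex}

\section{Discussion}

The pointwise results of \cite{VSI2} now have local geometric counterparts in every dimension and signature. On a dense open set, the normal form (\ref{NF}) holds for all VSI metrics and for all Lorentzian metrics not characterised by their invariants. In general one obtains a totally null, totally geodesic foliation, and Example \ref{ex5} shows that (\ref{NF}) can fail.

The description of VSI metrics in Theorem \ref{VSI} is recursive and is not a list of pairwise inequivalent forms. We do not claim that the bound $n(n+1)/2$ on the number of steps is optimal. We have also not determined the least $k$ for which VSI$_k$ implies VSI, a question raised in \cite{VSI2}.

\end{document}
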